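\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\U}{\mathsf U}
\newcommand{\Up}{\mathsf U_{\mathrm{pr}}}
\newcommand{\CU}{\mathsf C}
\newcommand{\B}{\widetilde B}
\newcommand{\ep}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
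\DeclareMathOperator{\MaxSpec}{MaxSpec}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Azumaya loci of upper quantum cluster algebras]{Finite generation, specialization and Azumaya loci of root of unity upper quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U_\ep$ be an upper quantum cluster algebra at a root of unity whose order is odd and coprime to the skew-symmetrizing integers, and let $\U$ be the underlying upper cluster algebra. We prove that $\U_\ep$ is finitely generated if and only if $\U$ is. In that case every smooth point of $\MaxSpec\U$ at which the frozen variables are nonzero is fully Azumaya. We assume neither strictness, nor equality with the cluster algebra, nor the existence of a reddening sequence. The proof shows that a finitely generated upper cluster algebra of full rank, with its frozen variables inverted, has canonical singularities and is deformed flatly by its quantizations. An example shows that smoothness cannot be omitted.
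\end{abstract}
\maketitle

\section{Introduction}

\subsection{Azumaya loci}
Let $\ep^{1/2}\in\C$ be a primitive $\ell$-th root of unity, $\ell>1$. Let $\U_\ep=\U_\ep(M_\ep,\B,\mathbf{inv})$ be a root of unity upper quantum cluster algebra in the sense of \cite{NTY}, and $\U=\U(\B,\mathbf{inv})$ its classical counterpart. Whenever $\ep$ appears we assume:
\medskip

\noindent\textbf{(Coprime)} $\ell$ is odd and coprime to the skew-symmetrizing integers $d_k$.
\medskip

Huang, L\^e and Yakimov \cite[Theorem B]{HLY} proved that $\U_\ep$ is a Cayley--Hamilton algebra over a central subalgebra $\CU\cong\U$. They deduced that finite generation passes from $\U_\ep$ to $\U$. They also showed that the points of the cluster tori are \emph{fully Azumaya}: all irreducible representations over such a point have dimension equal to the PI degree.

The cluster tori miss smooth points already in rank one. Muller, Nguyen, Trampel and Yakimov \cite[Theorem B]{MNTY} reached all smooth points off the frozen divisors under three assumptions. The algebra $\U_\ep$ is finitely generated; it is strict, meaning that the compatible form lifts from $\Z/\ell$ to $\Z$; and it equals the quantum cluster algebra $\mathsf A_\ep$. The last two assumptions realize $\U_\ep$ as a specialization, which makes it a Poisson order \cite{BG}. We remove them, and replace the first by finite generation of the commutative algebra.

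\subsection{The specialization problem}
The difficulty is that intersections of quantum tori might not commute with specialization. Specialization at $1$ was treated in \cite{GLS} for suitably graded cluster algebras that equal their upper cluster algebras. Fei and Liu \cite{FL} recently established it for all seeds with a reddening sequence, for which they also construct integral bases. For skew-symmetric seeds one can lift theta functions \cite{DM}, but these are not known to span in general. Liu and Liu \cite{LL} apply the Poisson order argument to sink-recurrent seeds.

We use no generators or bases. Instead we show that finite generation forces the existence of good birational models, that the obstructions to quantizing these models vanish, and that Hodge theory transfers the result from $1$ to roots of unity.

\subsection{Statements of main results}
A superscript $\circ$ indicates that all frozen variables are inverted. Condition (Coprime) implies that $\B$ has full rank.

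\begin{thmA}\leavevmode
\begin{enumerate}
\item $\U_\ep$ is finitely generated if and only if $\U$ is.
\item For any exchange matrix $\B$ of full rank with $N$ rows, $\U^\circ$ is finitely generated if and only if:

\textup{(E)} for every nonzero $v\in\R^N$, some element of $\U^\circ$ involves a Laurent monomial $x^f$ of the initial seed with $\langle v,f\rangle<0$.

In that case $\Spec\U^\circ$ has canonical singularities.
\end{enumerate}
\end{thmA}

Conditions of type (E) go back to \cite{GHKK}. Their link with canonical singularities is due to Keel, see \cite{CMMM}, and Fano type compactifications are studied in \cite{EFMS}. The implication that matters here is that finite generation \emph{forces} (E). It fails without full rank, as the log canonical example in \cite{BMRS} shows.

\begin{thmB}
Suppose that $\B$ has full rank and $\U^\circ$ is finitely generated. Let $\U_t$ be an upper quantum cluster algebra \cite{BZ} over $\C[t^{\pm1}]$ with exchange matrix $\B$ and any set $\mathbf{inv}$. Then $\U_t/(t-1)=\U$, and $\U_t/(t-\ep^{1/2})=\U_\ep$ for every root of unity satisfying \textup{(Coprime)}.
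\end{thmB}

\begin{thmC}
Suppose that $\U$ is finitely generated, and let $d$ be the PI degree of $\U_\ep$.
\begin{enumerate}
\item $(\U_\ep,\CU)$ is a Poisson order for a Gekhtman--Shapiro--Vainshtein bracket on $\CU\cong\U$.
\item If $\mm\in\MaxSpec\U$ is a smooth point at which no frozen variable vanishes, then
\[
\U_\ep/\mm\U_\ep\cong M_d(\C)^{\oplus\,\ell^N/d^2}.
\]
In particular, $\mm$ is fully Azumaya. If $\U^\circ$ is regular, then $\U_\ep^\circ$ is an Azumaya algebra.
\end{enumerate}
\end{thmC}

Smoothness cannot be dropped from part (2): Sect.~\ref{example} exhibits a point that is not Azumaya, with all frozen variables inverted. We do not decide whether \emph{every} singular point fails to be fully Azumaya. Nor do we determine the locus on the frozen divisors, beyond the consequence of part (1) that it is a union of symplectic leaves.

Sect.~\ref{prelim} reduces the algebras to linear algebra and collects the geometric results that we cite. Theorem A is proved in Sect.~\ref{fg}. Sects.~\ref{one} and \ref{roots} treat specialization at $1$ and at roots of unity, and Sect.~\ref{azumaya} deduces Theorems B and C.
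\medskip

\noindent\textbf{Notation.} The base field is $\C$ and $q=\ep^{1/2}$. For a point $W$ of a scheme, $H^i_W$ denotes local cohomology of the stalk at $W$. The coefficient of a divisor $G$ at a prime divisor $F$ is $G_F$.

\section{Preliminaries on cluster algebras and birational geometry}\label{prelim}

\subsection{Root of unity upper quantum cluster algebras}
The exchangeable indices are $1,\dots,n$. The $N\times n$ matrix $\B$ has columns $b^k$ and principal part $B$, with $d_ib_{ik}=-d_kb_{ki}$. The initial quantum torus $\TT$ has basis $X^f$, $f\in\Z^N$, and
\[
X^fX^{f'}=q^{\Lambda(f,f')}X^{f+f'},\qquad \Lambda(b^k,f)\equiv d_kf_k \pmod \ell .
\]
Modulo a prime factor of $\ell$, the congruence shows that $\B$ has rank $n$. Let $\TT_\geq$ be the span of the $X^f$ with $f_j\ge0$ for all non-inverted frozen $j$. Then $\U_\ep$ is the intersection of these algebras over all seeds. We use two known facts.

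\begin{itemize}
\item[(F1)] \cite[Theorem 3.10, Proposition 4.4]{NTY} Cluster variables are Laurent in every seed, and their $\ell$-th powers satisfy the classical exchange relations. Hence the central field $K_0$ generated by the $\ell$-th powers of a cluster is independent of the seed.
\item[(F2)] \cite[Sect.~3, Theorem B]{HLY} The map $x^f\mapsto X^{\ell f}$ identifies $\U$ with $\CU$. The projection of $\TT$ onto the span of the $X^{\ell f}$ maps $\U_\ep$ into $\CU$. If $\U_\ep$ is finitely generated, so is $\U$.
\end{itemize}

\subsection{Divisibility conditions}\label{divis}
For $a\ge0$ put
\[
\Psi^t_{k,a}(y)=\prod_{j=1}^a\bigl(1+t^{d_k(a+1-2j)}y\bigr),\qquad \Psi^t_{k,-a}=1/\Psi^t_{k,a}.
\]
Consider any quantum torus in which $X^{b^k}X^f=t^{d_kf_k}X^{f+b^k}=t^{2d_kf_k}X^fX^{b^k}$. Write $X^f\langle\varphi\rangle=X^f\varphi(t^{d_kf_k}X^{b^k})$, so that $X^f\langle y^j\rangle=X^{f+jb^k}$. Then
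\[
X^f\langle\varphi\rangle\, X^{f'}\langle\varphi'\rangle=(X^fX^{f'})\bigl\langle\varphi(t^{d_kf'_k}y)\,\varphi'(t^{-d_kf_k}y)\bigr\rangle .
\]
It follows that
\begin{equation}\label{rho}
\rho_k:X^f\mapsto X^f\langle\Psi^t_{k,-f_k}\rangle
\end{equation}
is multiplicative. Its image is the torus of the seed mutated at $k$. So a Laurent polynomial lies in that torus if and only if, whenever $f_k<0$, its part on $f+\Z b^k$ is $X^f\langle\varphi\rangle$ with $\varphi$ divisible by $\Psi^t_{k,-f_k}$.

For $g\in\Z^n$, let $V_t(g)$ be the space of Laurent polynomials $\sum_{\beta\in\Z^n}c_\beta y^\beta$ with the following property. For each $k$ and each line $\beta+\Z e_k$ on which $a=-(g+B\beta)_k$ is positive, the part supported on that line is divisible by $\Psi^t_{k,a}(y_k)$.

\begin{lemma}\label{star}
The algebra $\U_\ep^\circ$ is spanned by the elements $\sum c_\beta X^{f+\B\beta}$ with $\sum c_\beta y^\beta\in V_q(f_1,\dots,f_n)$. Moreover, $\U_\ep=\U_\ep^\circ\cap\TT_\geq$.
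\end{lemma}

\begin{proof}
We follow \cite{BFZ}. The span is the intersection $\mathcal A(\Sigma)$ of the torus of the initial seed $\Sigma$ with its $n$ neighbors. To see that it is independent of $\Sigma$, it suffices to show that $\mathcal A(\mu_k\Sigma)\subseteq\TT(\mu_j\Sigma)$ for $j\neq k$.

Let $x_i$ be the variables of $\Sigma$, and $x_k'$ the new variable of $\mu_k\Sigma$. The algebra $\TT(\mu_k\Sigma)\cap\TT(\mu_j\mu_k\Sigma)$ is generated by cluster variables and the inverses of $x_k'$ and of the $x_i$, $i\ne j,k$. By (F1), $\mathcal A(\mu_k\Sigma)$ lies in $\TT(\mu_j\Sigma)[(x_k')^{-\ell}]$. Being contained in $\TT(\Sigma)$, it also lies in $\TT(\mu_j\Sigma)[x_j^{-\ell}]$.

The torus $\TT(\mu_j\Sigma)$ is free over its Laurent ring of $\ell$-th powers, in which $x_j^\ell$ and $(x_k')^\ell$ are coprime. Indeed, if $b_{jk}\ne0$, the second is a unit modulo the first. If $b_{jk}=0$, they are unit multiples of binomials with linearly independent exponents. This gives the inclusion.

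Finally, a frozen variable occurs in at most one monomial of an exchange relation. So the order of vanishing along it is the same in adjacent seeds.
\end{proof}

When $\B$ has full rank, the same description holds for $\U$ with $t=1$, and for $\U_t$; see \cite{BFZ,BZ}.

For a rational polytope $\Pi\subset\R^n$, let $V_t(g)_\Pi$ consist of the elements of $V_t(g)$ supported in $\Pi$. This is the kernel of a matrix over $\Z[t^{\pm1}]$, obtained by taking remainders. Hence, with $t$ an indeterminate and $t_0\in\C^\times$,
\begin{equation}\label{semi}
\dim V_t(g)_\Pi\le\dim V_{t_0}(g)_\Pi .
\end{equation}
Equality means that every solution at $t_0$ extends to a solution over $\C[t^{\pm1}]$.

\subsection{Principal coefficients}
Let $T$ be the torus with coordinates $x_1,\dots,x_n,z_1,\dots,z_n$, characters $\chi^m$, function field $K$ and invariant volume form $\vol$. Put $y_k=z_k\prod_ix_i^{b_{ik}}$. The upper cluster algebra with inverted principal coefficients is
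\[
\Up=\bigoplus_{g\in\Z^n}x^gV_1(g)\subset\C[T].
\]

\begin{lemma}\label{principal}
For $\B$ of full rank, each of the following holds for $\U^\circ$ if and only if it holds for $\Up$: finite generation, condition \textup{(E)}, and having canonical singularities.
\end{lemma}

\begin{proof}
For both algebras, (E) says that the vectors $g+B\beta$, with $\beta$ in the support of an element of $V_1(g)$, positively span $\R^n$. Let $\U^+$ be the span of the $\sum c_\beta x^{f+\B\beta}z^\beta$ with $\sum c_\beta y^\beta\in V_1(f_1,\dots,f_n)$. Rescaling the $z_k$ by frozen monomials identifies $\U^+$ with a Laurent polynomial ring over $\Up$. Choose a linear map $\sigma:\Z^N\to\frac1e\Z^n$ with $\sigma\B=\mathrm{id}$. Then $x^f\mapsto x^fz^{\sigma(f)}$ identifies $\U^\circ[z^{\pm1/e}]$ with the finite \'etale extension $\U^+[z^{\pm1/e}]$ of $\U^+$.
\end{proof}

Define a Poisson bracket $\{\chi^m,\chi^{m'}\}=\Lambda_0(m,m')\chi^{m+m'}$ by
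\[
\{x_i,x_j\}=0,\qquad\{y_k,x_j\}=\delta_{jk}d_ky_kx_j,\qquad\{y_k,y_j\}=d_kb_{kj}y_ky_j .
\]
The form $\Lambda_0$ is compatible with the principal seed and has determinant $\prod d_k^2$. Let $\omega$ be the corresponding symplectic form.

As in \cite{GHK}, let $E_k$ be the divisor $1+y_k=0$ in the torus mutated at $k$. Thus $\ord_{E_k}=\ord_{1+y_k}\circ\rho_k^{-1}$ at $t=1$, and $\ord_{E_k}x_j=\delta_{jk}$, $\ord_{E_k}z_j=0$. We call the prime divisors of $T$ and the $E_k$ \emph{interior}. Then $\Up$ is the ring of functions regular along all interior divisors. Along each of them $\omega$ is regular and nondegenerate.

The form $\vol$ has at most a simple pole along any divisorial valuation of $K$. It has a pole exactly along the \emph{monomial} valuations
\[
\val_v\Bigl(\sum c_m\chi^m\Bigr)=\min_{c_m\ne0}\langle v,m\rangle .
\]
These satisfy $\val_v\{a,b\}\ge\val_va+\val_vb$.

\subsection{Results from birational geometry}
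We use the terminology of \cite{KM} and the following theorems.

\begin{itemize}
\item[(B1)] A log canonical pair has a projective crepant birational model $(Y,D)$ that is $\Q$-factorial and dlt, with all exceptional divisors of coefficient one. It can be chosen to contain a given log canonical place \cite[Sect.~1.4]{Ko}.
\item[(B2)] Let $(Y,D)$ be $\Q$-factorial dlt, with $D=\sum D_i$ reduced and $K_Y+D$ Cartier. Then $\OO_Y(G)$ is Cohen--Macaulay for every Weil divisor $G$ \cite[5.25]{KM}. The $D_i$ and $D_i\cap D_j$ are normal, and the pair has simple normal crossings at the generic points of $D_i\cap D_j$. At a codimension two point lying on exactly one $D_i$, both $Y$ and $D_i$ are smooth \cite[3.35, 4.16]{Ko}.
\item[(B3)] Finitely many exceptional divisors of log discrepancy at most one over a klt pair can be extracted, with no others, on a $\Q$-factorial model. If $Y$ is $\Q$-factorial and projective over an affine variety, $(Y,\Delta)$ is klt, $K_Y+\Delta\sim_\Q0$ and $\Delta$ is relatively big, then multigraded section rings of divisors on $Y$ are finitely generated \cite[Corollaries 1.4.3, 1.3.2]{BCHM}.
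\item[(B4)] If $(Y,\Delta)$ is klt, $G$ is a $\Q$-Cartier Weil divisor, and $G-K_Y-\Delta$ is nef and big for a projective morphism $\pi$, then $R^i\pi_*\OO(G)=0$ for $i>0$ (Kawamata--Viehweg).
\item[(B5)] Let $X$ have canonical Gorenstein singularities. Near a general point of a codimension two subvariety, $X$ is analytically $(\C^2/H)\times\C^{\dim X-2}$ with $H\subset SL_2$ finite \cite{Reid}. If the smooth locus of $X$ is symplectic, every irreducible Poisson subvariety has even dimension \cite{Na,Ka}.
\item[(B6)] Let $\Delta$ be a simple normal crossing divisor on a smooth projective variety. Prescribe iterated residues at its zero-dimensional strata, satisfying the residue theorem on each one-dimensional stratum. Then some top form with logarithmic poles along $\Delta$ has these residues. This is the surjectivity of the top Hodge piece onto the top weight piece of the cohomology of the complement \cite{De}.
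\end{itemize}

\section{Finite generation}\label{fg}

\subsection{Proof of Theorem A(1)}
One direction is in (F2). For the other, write $a\in\U_\ep$ as $\sum a_fX^f$, with $0\le f_i<\ell$ and $a_f\in K_0$. Let $u=(\ell,\dots,\ell)$. The projection in (F2) sends $aX^{u-f}\in\U_\ep$ to $a_fX^u$. Thus $X^u\U_\ep\subseteq\bigoplus_f\CU X^f$. If $\CU$ is finitely generated, it is Noetherian, so $\U_\ep$ is a finite $\CU$-module. \qed

\subsection{Euler elements}
A \emph{good model} is a $\Q$-factorial dlt pair $(Y,D)$ with function field $K$, such that $D=-\dv(\vol)$ and every prime divisor outside $D$ is interior. A \emph{boundary divisor} is an integral Weil divisor supported on $D$.

\begin{lemma}\label{euler}
Let $D_1$ be a component of $D$ on a good model, with valuation $\val_v$. Choose $p\neq0$ with $\Lambda_0(p,\cdot)$ proportional to $v$, and let $\mu=\chi^p|_{D_1}$.
\begin{enumerate}
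\item The function $\mu$ is a unit away from the other components of $D$.
\item For each point $W\in D_1$ there are $\lambda\in\Q^\times$ and $u\in K^\times$, with $\dv u$ supported on $D$ near $W$, such that $\theta=\lambda u^{-1}\{u,\cdot\}$ has the following property. For every boundary divisor $G$, it preserves $\OO(G)$ near $W$ and acts on $\OO(G)/\OO(G-D_1)$ by the scalar $-G_{D_1}$.
\item The action of $\theta$ on $H^i_W(\OO(G))$ is locally finite, with eigenvalues less than $-G_{D_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ be a prime divisor of $D_1$ that lies in no other component. By (B2), $Y$ and $D_1$ are smooth at its generic point, and $\omega$ is a section of $\Omega^2(\log D_1)$ there. Its residue is a nonzero multiple of $d\log\mu$ and is regular along $V$. So $\ord_V\mu=0$.

(2) Near $W$, each $D_1\cap D_j$ is irreducible and each $D_j$ is $\Q$-Cartier. By (1), some $\mu^e$ is a unit times a Laurent monomial in local equations of multiples of the $D_j$, $j\ne1$. Lifting the unit to $Y$ gives $u=\chi^{ep}(1+u')$ with $\val_vu'>0$. The operator $u^{-1}\{u,\cdot\}$ is regular along the interior divisors through $W$ and does not decrease monomial valuations. So it preserves $\OO(G)$. To leading order along $D_1$ it equals $\chi^{-ep}\{\chi^{ep},\cdot\}$, a nonzero multiple of the Euler vector field of $v$.

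(3) Allowing arbitrary poles along the $\Q$-Cartier divisor $D_1$ kills $H^i_W$. So $H^i_W(\OO(G))$ is the union of the images of $H^{i-1}_W(\OO(G+jD_1)/\OO(G))$. By (2), this sheaf is killed by $\prod_{a=1}^j(\theta+G_{D_1}+a)$.
\end{proof}

\subsection{Finite generation implies (E)}

\begin{theorem}\label{fgE}
If $\Up$ is finitely generated, then it satisfies \textup{(E)} and has canonical singularities.
\end{theorem}

\begin{proof}
The prime divisors of $X=\Spec\Up$ are interior. So $K_X=0$, $X$ is log canonical, and $\omega$ is symplectic on its smooth locus. Its log canonical places are the $\val_v$ with $v$ in the cone
\[
\mathcal C=\{v:\val_v\ge0\text{ on }\Up\}.
\]
Both assertions follow if $\mathcal C=0$. Suppose otherwise.

The cone $\mathcal C$ is rational polyhedral by finite generation. It contains no line, since $x_k,z_k^{\pm1}\in\Up$. Define $p(v)$ by $\Lambda_0(p(v),\cdot)=v$. The form $\langle v',p(v)\rangle$ is skew-symmetric. By the minimax theorem there is a primitive $v\in\mathcal C$ with
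\begin{equation}\label{game}
\langle v',p(v)\rangle\ge0\quad\text{for all }v'\in\mathcal C .
\end{equation}
Let $p$ be a positive integral multiple of $p(v)$ lying in the character lattice. The center $Z\subset X$ of $\val_v$ has codimension at least two.

\emph{Step 1: the residue class $\mu$ of $\chi^p$ is algebraic over $\C(Z)$.}
By (B1) there is a good model, projective over $X$, on which $\val_v$ is a divisor $D_1$. Let $V$ be a component of some $D_1\cap D_j$. For small rational $\eta>0$, take the valuation with weights $(1,\eta)$ in local equations of $D_1$ and $D_j$ at $V$. It is a multiple of a log canonical place, so it equals $\val_{v'}$ for some $v'\in\mathcal C$. Its value on $\chi^p$ is $\eta\ord_V\mu$, which is nonnegative by \eqref{game}. With Lemma~\ref{euler}(1), this shows that $\mu$ is regular on $D_1$. As $D_1\to Z$ is proper, the claim follows.

\emph{Step 2: $X$ is formally a cone along $Z$.}
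Let $\OO'$ be a local \'etale extension of $\OO_{X,Z}$ with residue field $k'=\C(Z)(\mu)$. By Hensel's lemma, $\val_v$ extends to $\OO'$ with unchanged value group and residue field. Lift $\mu$ to $u\in\OO'$. As in Lemma~\ref{euler}(2), a Poisson derivation $\theta=\lambda u^{-1}\{u,\cdot\}$ of $\OO'$ acts by $j$ on $\mathfrak a_j/\mathfrak a_{j+1}$, where $\mathfrak a_j=\{\val_v\ge j\}$.

The $\mathfrak a_j$ define the adic topology by Izumi's theorem \cite{Rees}. The eigenspaces of $\theta$ therefore give a decomposition $\widehat{\OO'}=\prod_{j\ge0}R_j$, compatible with product and bracket, with $R_0\cong k'$. The ring $R=\bigoplus R_j$ is finitely generated over $k'$ and has completion $\widehat{\OO'}$. Hence $R$ is normal of dimension at least two. Its bracket is nondegenerate in codimension one, because the ideal generated by the Pfaffians of the $2n\times2n$ matrices $(\{f_i,f_j\})$ commutes with completion.

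Spread $\Spec R$ out over a variety with function field $k'$. On its smooth locus we obtain a $\Gm$-invariant symplectic form $\omega'$. The action is generated by $\theta$, and $\iota_\theta\omega'$ is a nonzero multiple of $d\log\mu$. The function $\mu\in k'$ is not constant.

\emph{Step 3: a contradiction.}
This is an algebraic form of the Duistermaat--Heckman theorem. A general complete intersection curve in $\Proj R$ avoids the image of the singular locus of $\Spec R$. A finite cover of it lifts to the stack $[(\Spec R\setminus\text{vertex})/\Gm]$. We get a $\Gm$-torsor of nonzero degree over a smooth complete curve, mapping equivariantly to the smooth locus.

Spread this out, and restrict the base to a smooth curve $\Gamma$ on which $d\log\mu$ is regular and nowhere zero. The torsors form a smooth threefold $P\to\Gamma$. On $P$ we have $\omega'\wedge\iota_\theta\omega'=\frac12\iota_\theta(\omega'\wedge\omega')=0$. So $\omega'=\alpha\wedge\iota_\theta\omega'$ for a unique relative one-form $\alpha$ on $P/\Gamma$. This form is invariant and $\alpha(\theta)=1$. It is thus a holomorphic connection on each torsor, which forces the degree to be zero.
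\end{proof}

\subsection{Construction of models}
Given a rational polytope $\Pi$, we may enlarge it slightly to full dimension without adding lattice points. Write it by its facets as $\{\beta:\langle v_i,\beta\rangle\ge-a_i\}$, with $v_i$ primitive. Let $F_i$ be the monomial divisor with weights $0$ on $x$ and $v_i$ on $z$.

\begin{proposition}\label{model}
Assume \textup{(E)}. Then $\Up$ is finitely generated. Moreover, there are a good model $(Y,D)$, with $\pi=(x_1,\dots,x_n):Y\to\A^n$ projective, and a $\Q$-divisor $L$ supported on $D$, such that:
\begin{enumerate}
\item all interior divisors and all $F_i$ appear on $Y$, and $L_{F_i}=a_i$;
\item $H^0(Y,\OO(\lfloor L\rfloor))=\bigoplus_gx^gV_1(g)_\Pi$;
\item $H^1(Y,\OO(\lfloor L\rfloor))=0$ and $R\pi_*\OO_Y=\OO_{\A^n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (E), some $f_0\in\Up$ has the origin in the interior of its Newton polytope. So $f_0$ has a pole along every monomial divisor. Consider a normal model whose prime divisors are all interior or monomial. For small rational $\eta>0$,
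\[
\Delta=-\dv(\vol)+\eta\dv(f_0)
\]
is effective and klt on it, as one checks on a log resolution. It is $\Q$-linearly equivalent to the anticanonical divisor.

Apply this to the product of $\A^n$ with the toric variety of $\Pi$. There $\Delta$ is big over $\A^n$, and each $E_k$ has log discrepancy at most one. Extract the $E_k$ by (B3). On the resulting model the ring
\[
\bigoplus_{a,j\ge0}H^0\Bigl(\OO\bigl(aD'+\textstyle\lfloor j\sum_ia_iF_i\rfloor\bigr)\Bigr)
\]
is finitely generated, where $D'$ is the strict transform of $x_1\cdots x_n=0$. It surjects onto $R=\bigoplus_jR_j$, where $R_j\subset\Up$ consists of the elements with $z$-exponents in $j\Pi$. So $R$ is finitely generated. If $0$ is interior to $\Pi$, then $\Up$ is a quotient of $R$, which proves the first assertion.

We have $R_0=\C[x_1,\dots,x_n]$. The ring $R$ is an intersection of valuation rings attached to the interior divisors and the $F_i$. So it is normal, and every prime divisor of $\Proj R$ is one of these. All of them occur. Indeed, over $x_1\cdots x_n\ne0$ the variety is toric, and $E_k$ is the only candidate over $x_k=0$. Also $\sum a_iF_i$ is ample over $\A^n$.

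Let $Y$ be a dlt model of $(\Proj R,\sum F_i)$ as in (B1), and $L$ the pullback of $\sum a_iF_i$. Then (1) and (2) hold, and $L$ is nef and big over $\A^n$. For (3), apply (B4) with the boundaries $\Delta-(L-\lfloor L\rfloor)$ and $\Delta-\eta'L$, where $0<\eta'\ll\eta\ll1$.
\end{proof}

Lemma~\ref{principal}, Theorem~\ref{fgE} and Proposition~\ref{model} prove Theorem A(2).

\section{Specialization at one}\label{one}

\begin{theorem}\label{flat}
Assume \textup{(E)}. For an indeterminate $t$ and all $g$ and $\Pi$,
\[
\dim V_t(g)_\Pi=\dim V_1(g)_\Pi .
\]
\end{theorem}

Fix $Y,\pi,L$ as in Proposition~\ref{model}. Let $S\subset\A^n$ be the locus where at least two coordinates vanish. Every prime divisor of $Y$ lying over $S$ is a component of $D$. The plan is to quantize $Y$ order by order, adjusting the quantization along these divisors. They play no role in the definition of $V_t(g)_\Pi$.

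\subsection{Quantized sheaves}
Put $t=e^{h/2}$. The rule $\chi^m\star\chi^{m'}=t^{\Lambda_0(m,m')}\chi^{m+m'}$ extends to the Moyal product on $K[[h]]$, whose terms are polynomials in Euler vector fields. Write $\{a,b\}_\star=(a\star b-b\star a)/h$. By localization modulo each power of $h$, \eqref{rho} extends to an automorphism $\rho_k$ of $(K[[h]],\star)$.

A \emph{marking} assigns to each prime divisor $F$ of $Y$ a valuation $w_F$ and a $\C[[h]]$-automorphism $\psi_F$ of $(K[[h]],\star)$ fixing $z_1,\dots,z_n$, subject to the following rules.
\begin{itemize}
\item If $F=E_k$, then $w_F=\ord_{1+y_k}$ and $\psi_F=\rho_k^{-1}$.
\item Otherwise $w_F=\ord_F$ and $\psi_F\equiv\mathrm{id}\pmod h$. Moreover, $\psi_F=\mathrm{id}$ unless $\pi(F)\subseteq S$.
\end{itemize}

Let $G$ be a boundary divisor. Call $a\in K[h]/(h^{s+1})$ \emph{admissible at $F$} if every coefficient of $\psi_F(a)$ has $w_F\ge-G_F$. Let $\QQ_s(G)$ be the sheaf whose sections on an open set are the elements admissible at all prime divisors meeting that set. Then $\QQ_0(G)=\OO(G)$. Both $\star$ and $\{\,,\}_\star$ take elements admissible for $G$ and $G'$ to elements admissible for $G+G'$. There are exact sequences
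\begin{equation}\label{seq}
0\to\QQ_{s-1}(G)\xrightarrow{\;h\;}\QQ_s(G)\to\OO(G).
\end{equation}
The marking is \emph{flat to order $s$} if the last map is surjective for all $G$. By induction, $\QQ_s(G)\to\QQ_{s-1}(G)$ is then surjective too.

\begin{proposition}\label{step}
A marking that is flat to order $s-1$ can be made flat to order $s$ without changing it modulo $h^s$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{The obstruction}
Since $\OO(G)$ is Cohen--Macaulay, its Cousin complex
\[
C^0(G)\xrightarrow{\partial}C^1(G)\xrightarrow{\partial}C^2(G)\xrightarrow{\partial}\cdots,\qquad C^i(G)=\bigoplus_{\operatorname{codim}W=i}H^i_W(\OO(G)),
\]
is a flasque resolution. Here $C^0(G)=K$ and $C^1(G)=\bigoplus_FK/\OO(G)_F$. The complex is functorial for maps of abelian sheaves, in particular for the operators $\{f,\cdot\}$.

Let $f$ be a germ of a section of $\OO(G)$. Lift it to $\QQ_{s-1}(G)$, and then arbitrarily to $a\in K[h]/(h^{s+1})$. For each $F$ there is a unique class $e_F\in K/\OO(G)_F$ such that $a-h^se_F$ is admissible at $F$. Put $e=(e_F)\in C^1(G)$ and
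\[
\delta(f)=\partial e\in C^2(G).
\]
Two choices of $a$ differ locally by an element of $h\QQ_{s-1}(G)+h^sK$, so $\delta(f)$ is well defined. By exactness, $f$ lifts locally to $\QQ_s(G)$ if and only if $\delta(f)=0$. Taking products and brackets of lifts gives
\begin{equation}\label{cocycle}
\delta(ff')=f\delta(f')+f'\delta(f),\qquad\delta\{f,f'\}=\{f,\delta(f')\}-\{f',\delta(f)\}.
\end{equation}
Let $\delta_W$ be the component of $\delta$ at a point $W$ of codimension two.

\begin{lemma}\label{support}
If $\pi(W)\notin S$, then $\delta_W=0$.
\end{lemma}

\begin{proof}
For some $k$, the point $W$ lies in the open set $Y_k$ where $x_j\ne0$ for all $j\ne k$. A section $f\in H^0(Y_k,\OO(G))$ is a Laurent polynomial regular along $E_k$. On each line in the direction of $y_k$, replace the required factor $(1+y_k)^a$ by $\Psi^t_{k,a}(y_k)$. The result is admissible at $E_k$ and is supported in the Newton polytope of $f$. So it is a lift on $Y_k$, and $\delta_W(f)=0$.

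The class group of $Y$ is generated by the components of $D$ and the $E_j$. Since $\dv x_j-E_j$ is a boundary divisor, there is a $\pi$-ample Cartier boundary divisor. Every germ at $W$ is therefore a quotient of two sections as above, with denominator invertible at $W$. Now use \eqref{cocycle}.
\end{proof}

\subsection{The obstruction is Hamiltonian}

\begin{lemma}\label{hamiltonian}
There is a global section $c$ of $C^2(0)$, supported over $S$, such that $\partial c=0$ and $\delta(f)=\{f,c\}$ for all $G$ and all germs $f$ of $\OO(G)$.
\end{lemma}

\begin{proof}
We first construct each $c_W\in H^2_W(\OO)$. Take $c_W=0$ if $\pi(W)\notin S$, and assume from now on that $\pi(W)\in S$.

\emph{Case 1: $W\notin D$.} Then $W$ is the generic point of a component of some $\{x_i=x_j=0\}$. We claim that $Y$ is smooth at $W$. Otherwise, pass to the local smooth cover in (B5). The form $\omega$ extends to an $H$-invariant symplectic form on it. The preimage $W'$ of $W$ is the fixed locus of $H$, so it is symplectic and $\omega^{n-1}|_{W'}\neq0$.

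On the other hand, $\{x_i,x_j\}=0$ means that $dx_i\wedge dx_j\wedge\omega^{n-1}=0$. So $\omega^{n-1}$ vanishes on the general fibers of $(x_i,x_j)$. This map is equidimensional near $W'$, so its fibers vary continuously as cycles. Hence $\omega^{n-1}$ vanishes on $W'$, a contradiction.

Through $\omega$, the identities \eqref{cocycle} now say that $\delta_W$ is a closed one-form with values in the $\mathcal D$-module $H^2_W(\OO)$. This module is the direct image of the structure sheaf of a smooth subvariety of codimension two. Its de Rham complex is therefore exact in degrees $0$ and $1$. So $\delta_W=\{\cdot,c_W\}$ for a unique $c_W$.

\emph{Case 2: $W$ lies on a component $D_1$ of $D$.} Take $u$ and $\theta$ from Lemma~\ref{euler}. As $\theta$ is invertible on $H^2_W(\OO)$, there is a unique $c_W$ with $\{u,c_W\}=\delta_W(u)$. The difference $\delta'=\delta_W-\{\cdot,c_W\}$ satisfies \eqref{cocycle} and kills $u$. So it commutes with $\theta$.

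By the Leibniz rule, $\delta'(\OO(G)_W)$ lies in a finitely generated submodule of $H^2_W(\OO(G))$, which has finite length. Apply the Leibniz rule to a high power of a local equation of a multiple of $D_1$. It shows that $\delta'$ kills $\OO(G-jD_1)_W$ for large $j$. Thus $\delta'$ is a $\theta$-equivariant map
\[
\OO(G)_W/\OO(G-jD_1)_W\to H^2_W(\OO(G)).
\]
The eigenvalues on the source are at least $-G_{D_1}$, and those on the target are smaller. So $\delta'=0$.

Only finitely many $c_W$ are nonzero. Indeed, take a finite affine cover on which multiples of all the $D_j$ are principal. Then $c_W=0$ whenever $\delta_W$ kills the finitely many algebra generators and local equations of a chart containing $W$.

It remains to show that $\partial c=0$. Let $Z$ be a point of codimension three. Then $\{f,(\partial c)_Z\}=(\partial\delta(f))_Z=0$ for all $f$. If $Z\in D$, Lemma~\ref{euler}(3) gives $(\partial c)_Z=0$. If $Z\notin D$ and $(\partial c)_Z\ne0$, its annihilator is a Poisson ideal primary to the maximal ideal of $\OO_Z$. The closure of $Z$ in $Y\setminus D$ is then a Poisson subvariety of odd dimension $2n-3$, contrary to (B5).
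\end{proof}

\subsection{Proof of Proposition~\ref{step}}
By Proposition~\ref{model}(3), the cocycle $c$ defines a class in
\[
H^2_{\pi^{-1}S}(Y,\OO)=H^2_S(\A^n,\OO).
\]
All the $\psi_F$ fix $z_k$, so $\delta(z_k)=0$. Hence $c$ is killed by the vector fields $\xi_k=z_k^{-1}\{z_k,\cdot\}$. These act on $\A^n$ as $d_kx_k\partial/\partial x_k$. But $H^2_S(\A^n,\OO)$ has no part of multidegree zero. Indeed, in multidegree zero the \v Cech complex on monomial generators of the ideal of $S$ is the augmented cochain complex of a simplex.

So $c=\partial\gamma$, where $\gamma=(\gamma_F)$ is supported on the components of $D$ over $S$. It is unique because $H^1_S(\A^n,\OO)=0$, and therefore $\xi_k\gamma=0$.

If $\ord_F=\val_v$, represent $\gamma_F\in K/\OO_F$ by its unique expression as a finite sum of $v$-homogeneous rational functions of negative degree. This choice commutes with Euler vector fields. So $\xi_k\gamma_F=0$ in $K$, which means that $\gamma_F$ commutes with $z_k$ under $\star$. We obtain a new marking by replacing $\psi_F$ with
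\[
\psi_F\circ\exp\bigl(h^s\{\gamma_F,\cdot\}_\star\bigr).
\]
This changes $e$ to $e-\{f,\gamma\}$. It therefore changes $\delta(f)$ to $\delta(f)-\{f,c\}=0$. \qed

\subsection{Proof of Theorem~\ref{flat}}
Let $\varphi\in V_1(g)_\Pi$ and $s\ge0$, and take a marking flat to order $s$. By \eqref{seq} and Proposition~\ref{model}(3), $H^1(Y,\QQ_j(\lfloor L\rfloor))=0$ for $j<s$. So $x^g\varphi$ lifts to a global section $a$ of $\QQ_s(\lfloor L\rfloor)$.

The marking is the identity along the divisors of $T$ and the $F_i$. So the coefficients of $a$ are Laurent polynomials with $z$-exponents in $\Pi$. Admissibility at $E_k$ is precisely the divisibility condition of Sect.~\ref{divis}, modulo $h^{s+1}$. The part of $a$ in $x^g\C[y^{\pm1}][h]$ thus solves the linear system defining $V_t(g)_\Pi$ modulo $h^{s+1}$.

So every solution at $h=0$ lifts to every order. By the Smith normal form over $\C[[h]]$, the rank at $h=0$ is the generic rank. \qed

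\section{Specialization at roots of unity}\label{roots}

No finiteness hypothesis is needed in this section. For a face $e$ of the Newton polytope of a Laurent polynomial $f$, let $f_e$ be the part of $f$ supported on $e$.

\subsection{Extracting roots}
The following lemma uses the cyclic cover method familiar from proofs of vanishing theorems.

\begin{lemma}\label{hodge}
Let $Q$ be a lattice polytope, and let $\Phi\in\Up$ have Newton polytope $sQ$. Suppose that there are numbers $r_m$, indexed by the vertices of $Q$, such that:
\begin{itemize}
\item the coefficient of $\Phi$ at $sm$ is $r_m^s$;
\item for every edge $e=[m,m']$, the polynomial $\Phi_{se}$ is the $s$-th power of a Laurent polynomial with extreme terms $r_m\chi^m$ and $r_{m'}\chi^{m'}$.
\end{itemize}
Then $\Up$ contains an element with Newton polytope $Q$.
\end{lemma}

\begin{proof}
Take a smooth projective toric compactification $\overline T$ whose fan refines the normal fans of $Q$ and of the Newton segments of all $1+y_k$. Near each torus fixed point, $\Phi$ and the $1+y_k$ are monomials times units. Blow up away from the fixed points so that all $E_k$ appear. Normalize in $K[w]/(w^s-\Phi)$.

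This cover is \'etale over a fixed point belonging to a vertex $m$. Its $s$ points there are labelled by the roots of unity $\zeta$ with $w\chi^{-m}=\zeta r_m$. Resolve equivariantly, away from these points, so that the divisors dominating the toric boundary divisors form a simple normal crossing divisor $\Delta$.

On a torus invariant curve, $\Phi\chi^{-sm}$ restricts to a constant or to $\Phi_{se}\chi^{-sm}$ for an edge $e$. By hypothesis the curve has $s$ lifts, each joining two points with the same label. Prescribe the residue $\zeta^{-1}\operatorname{Res}(\vol)$ at each point labelled $\zeta$, and zero at all other zero-dimensional strata of $\Delta$. This satisfies the residue theorem on every one-dimensional stratum, because $\vol$ does on $\overline T$.

By (B6), some logarithmic top form has these residues. After projection to an eigenspace of the covering group, it has the form $f'\vol/w$ with $f'\in K$.

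Let $F$ be an interior divisor, and take a divisor above it with ramification index $j$. The form is regular there, so
\[
j\ord_Ff'-\tfrac js\ord_F\Phi+j-1\ge0 .
\]
Since $\ord_F\Phi\ge0$, this gives $\ord_Ff'>-1$. Hence $f'\in\Up$. Along the toric boundary divisors, the logarithmic condition gives $\val_vf'\ge\frac1s\val_v\Phi$, so $f'$ is supported in $Q$. The residues show that its coefficient at each vertex $m$ is $r_m\neq0$.
\end{proof}

\subsection{Norms}

\begin{theorem}\label{upper}
Under \textup{(Coprime)}, $\dim V_q(g)_\Pi\le\dim V_1(g)_\Pi$ for all $B$, $g$ and $\Pi$.
\end{theorem}

\begin{proof}
Use the root of unity seed with principal coefficients and form $\Lambda_0$. By Lemma~\ref{star}, a nonzero $\sum c_\beta y^\beta\in V_q(g)_\Pi$ gives an element $f=\sum c_\beta X^{(g+B\beta,\beta)}$ of its upper quantum cluster algebra. Let $Q$ be the Newton polytope of $f$, and write $c_m$ for the coefficient at a vertex $m$.

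Let $\Nm$ be the determinant over $K_0$ of left multiplication on the ambient division algebra, which has dimension $\ell^{2n}$. Each seed torus is free over its Laurent ring of $\ell$-th powers, so $\Phi=\Nm(f)$ lies in all these rings. Identifying $X^{\ell m}$ with $\chi^m$, we get $\Phi\in\Up$.

Put $s=\ell^{2n-1}$. Compute the determinant in a monomial basis. The initial form of $\Nm(f)$ in any direction is then the norm of the initial form of $f$, since that norm is nonzero. As $\ell$ is odd, $\Nm(X^m)=\chi^{sm}$. So $\Phi$ has Newton polytope $sQ$, with coefficient $c_m^{\ell s}$ at $sm$.

On an edge $e=[m,m']$ with primitive direction $p$, write $f_e=X^m\varphi(X^p)$. The field $K_0(X^p)$ has degree $\ell$ over $K_0$. Therefore
\[
\Phi_{se}=\bigl(\chi^m\widetilde\varphi(\chi^p)\bigr)^s,\qquad\text{where}\quad\widetilde\varphi(y^\ell)=\prod_{\zeta^\ell=1}\varphi(\zeta y).
\]
The extreme coefficients of $\widetilde\varphi$ are $c_m^\ell$ and $c_{m'}^\ell$, because $\ell$ is odd and $q^\ell=1$. So Lemma~\ref{hodge} applies with $r_m=c_m^\ell$.

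We obtain an element of $V_1(g)_\Pi$ with the same Newton polytope as the given element of $V_q(g)_\Pi$. In particular it has the same lexicographically least exponent. The dimension of a finite dimensional space of Laurent polynomials is the number of such exponents that occur in it.
\end{proof}

\section{Poisson orders and the fully Azumaya locus}\label{azumaya}

Suppose that $\U^\circ$ is finitely generated. Then (E) holds by Theorem A. Combining \eqref{semi} with Theorems~\ref{flat} and \ref{upper} gives
\begin{equation}\label{equal}
\dim V_t(g)_\Pi=\dim V_q(g)_\Pi=\dim V_1(g)_\Pi\qquad\text{for all }g,\Pi .
\end{equation}

\begin{proof}[Proof of Theorem B]
Apply \eqref{equal} and Lemma~\ref{star} on each coset $f+\B\Z^n$. Take for $\Pi$ a large box intersected with the half-spaces $(f+\B\beta)_j\ge0$, where $j$ runs over the non-inverted frozen indices. This shows that specialization is surjective. Its kernel at $t_0$ is $(t-t_0)\U_t$, because the defining conditions are linear over $\C[t^{\pm1}]$.
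\end{proof}

\begin{proof}[Proof of Theorem C]
(1) By the proof of Theorem A(1), $\U_\ep$ is a finite $\CU$-module. Since $\B$ has full rank, there is a rational skew-symmetric form $\Lambda'$ with $\Lambda'(b^k,f)=d_kf_k$. We do not need it to lift $\Lambda$. Deform $\TT$ over $\C[[h]]$ by
\[
X^fX^{f'}=q^{\Lambda(f,f')}e^{h\Lambda'(f,f')/2}X^{f+f'}.
\]
Sect.~\ref{divis} applies with $t=qe^{h/2}$. Let $\U_h$ be the subalgebra of Laurent polynomials that satisfy the divisibility conditions for this $t$ and have nonnegative exponents at the non-inverted frozen indices. As above, \eqref{equal} gives $\U_h/h\U_h=\U_\ep$.

Choose lifts $c\mapsto\widetilde c$ from $\CU$ to $\U_h$ linearly. For $a\in\U_\ep$ with a lift $\widetilde a$, put
\[
\partial_c(a)=h^{-1}(\widetilde c\,\widetilde a-\widetilde a\,\widetilde c)\bmod h .
\]
This is a derivation of $\U_\ep$. On $\CU$ it gives the bracket $\{x^f,x^{f'}\}=\ell^2\Lambda'(f,f')x^{f+f'}$. So $(\U_\ep,\CU)$ is a Poisson order.

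(2) We can now argue as in \cite{MNTY}. The algebras $\U_\ep/\mm\U_\ep$ are isomorphic along symplectic leaves \cite[Theorem 4.2]{BG}. They are also isomorphic along the orbits of the torus defined by the grading by $\Z^N/\B\Z^n$. By \cite[Theorem A]{MNTY}, applied to an integral multiple of $\Lambda'$, the smooth points with nonzero frozen variables form a single torus orbit of symplectic leaves.

This orbit contains the initial cluster torus. There the fiber is a twisted group algebra of $(\Z/\ell)^N$, which is a sum of $\ell^N/d^2$ copies of $M_d(\C)$.
\end{proof}

\section{An example}\label{example}

\subsection{The Markov quiver with one coefficient}
Let $\ell\ge3$ be odd, invert the frozen variable $x_4$, and take
\[
\B=\begin{pmatrix}0&-2&2\\2&0&-2\\-2&2&0\\1&0&0\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&0&0&-2\\0&0&-1&-2\\0&1&0&-2\\2&2&2&0\end{pmatrix}.
\]
Here $d_k=2$. The Pfaffian of $\Lambda$ is $2$, so $\CU$ is the full center and the PI degree is $\ell^2$. Checking the divisibility conditions shows that
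\[
(1-y_1y_2y_3)^2+y_2(1+y_1+y_1y_3)^2\in V_1(-e_2).
\]
This element appears in the presentation computed in \cite{MM}. Together with its cyclic images and the $x_k$, it gives (E). So $\U$ and $\U_\ep$ are finitely generated and Theorem C applies.

Grade $\U_\ep$ by $\deg x_1=\deg x_2=\deg x_3=1$ and $\deg x_4=0$. All exchangeable cluster variables have degree one, while the element above gives a central element of negative degree. So $\mathsf A_\ep\ne\U_\ep$. This quiver is also known to have no reddening sequence. The example is therefore covered neither by \cite{MNTY} nor by \cite{FL}.

\subsection{A point that is not Azumaya}

\begin{proposition}
The algebra $\U_\ep$ is not Azumaya.
\end{proposition}

\begin{proof}
Let $P$ be the skew polynomial ring generated by $x_1,x_2,x_3$, and set
\[
M=P/P(x_1^2+q^2x_2^2+q^{-2}x_3^2),
\]
with generator $v$. Let $x_4$ act in degree $j$ by $q^{2+4j}$. Put $X_i=x_i^\ell$. The module $M$ is free over the polynomial ring in any two of $X_1,X_2,X_3$, and $M[(X_1X_2X_3)^{-1}]$ is a $\TT$-module.

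The exchange relations
\[
x_1x_1'=q^2x_2^2x_4+x_3^2,\qquad x_2x_2'=x_1^2+q^{-2}x_3^2,\qquad x_3x_3'=x_1^2+q^2x_2^2
\]
give $x_1'v=-q^2x_1v$, $x_2'v=-q^2x_2v$ and $x_3'v=-q^{-2}x_3v$. For $\{i,j,k\}=\{1,2,3\}$, the element $x_k'$ commutes with $x_i$ and $x_j$ up to scalars. So $M[(X_iX_j)^{-1}]$ is stable under $x_k$, $x_k'$, $x_i^{\pm1}$, $x_j^{\pm1}$ and $x_4^{\pm1}$, and hence under $\U_\ep$. By freeness these three localizations intersect in $M$. Thus $M$ is a graded $\U_\ep$-module.

The quotient $\overline M=M/(X_1,X_2)M$ has dimension $2\ell^2$ and Hilbert series
\[
H(\tau)=(1+\tau)(1+\tau+\dots+\tau^{\ell-1})^2 .
\]
Homogeneous central elements act on it nilpotently if their degree is nonzero. They act by scalars if their degree is zero, since $M_0=\C v$. So $\overline M$ is supported at a single point $\mm$.

Suppose that $\mm$ is Azumaya. Then a graded composition series of $\overline M$ has two factors, both isomorphic to the simple module of dimension $\ell^2$. Their gradings differ by a shift $s\ge0$, so $H(\tau)=H_1(\tau)(1+\tau^s)$ with $H_1\in\Z[\tau]$. The action of $x_4$ shows that $\ell\mid s$, and $H(0)=1$ shows that $s\ne0$. Then $1+\tau^s$ has at least three distinct roots, none of them an $\ell$-th root of unity. But $H$ has only one such root, a contradiction.
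\end{proof}

By Theorem C, the point $\mm$ is singular.

\begin{thebibliography}{CMMM}
\bibitem[BMRS]{BMRS} A. Benito, G. Muller, J. Rajchgot and K. E. Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory 9 (2015).
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III}, Duke Math. J. 126 (2005).
\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BG]{BG} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. 559 (2003).
\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel and G. Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.
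\bibitem[DM]{DM} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[EFMS]{EFMS} J. Enwright, L. Francone, J. Moraga and H. Spink, \emph{Fano compactifications of mutation algebras}, arXiv:2512.21839.
\bibitem[FL]{FL} J. Fei and T. Liu, \emph{Common crystal lattices and upper global bases for quantum cluster algebras}, arXiv:2611.38705.
\bibitem[GLS]{GLS} C. Gei\ss, B. Leclerc and J. Schr\"oer, \emph{Quantum cluster algebras and their specializations}, J. Algebra 558 (2020).
\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
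\bibitem[HLY]{HLY} S. Huang, T. T. Q. L\^e and M. Yakimov, \emph{Root of unity quantum cluster algebras and Cayley--Hamilton algebras}, arXiv:2107.11926.
\bibitem[Ka]{Ka} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[LL]{LL} H. Liu and T. Liu, \emph{Motivic mirror symmetry for sink-recurrent cluster varieties}, arXiv:2611.12863.
\bibitem[MM]{MM} J. Matherne and G. Muller, \emph{Computing upper cluster algebras}, Int. Math. Res. Not. (2015).
\bibitem[MNTY]{MNTY} G. Muller, B. Nguyen, K. Trampel and M. Yakimov, \emph{Poisson geometry and Azumaya loci of cluster algebras}, arXiv:2209.11622.
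\bibitem[Na]{Na} Y. Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).
\bibitem[NTY]{NTY} B. Nguyen, K. Trampel and M. Yakimov, \emph{Root of unity quantum cluster algebras and discriminants}, arXiv:2012.02314.
\bibitem[Rees]{Rees} D. Rees, \emph{Izumi's theorem}, in: Commutative algebra (Berkeley, 1987), Springer, 1989.
\bibitem[Reid]{Reid} M. Reid, \emph{Canonical 3-folds}, in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, 1980.
\end{thebibliography}
\end{document}
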